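\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Superradiant light scattering from an elongated atomic vapour:\\ limiting waveform and critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-$N$ limit of superradiant Rayleigh scattering from an elongated cloud is derived from spontaneous start-up through saturation. The one-dimensional model includes light propagation, thermal motion and all recoil orders, and is treated both classically and fully quantum mechanically. Below an explicit critical temperature the scattered field converges to a single waveform with a uniformly distributed phase and a Gumbel-distributed delay. This waveform solves the equations of the \emph{lossless} collective atomic recoil laser, at a coupling and detuning selected by the cloud. Its intensity scales as $N^2/(\ln N)^2$. Above the critical temperature no burst occurs up to times that grow as a power of $N$. These results replace the approximate hyperbolic secant pulse and the order-of-magnitude Doppler criterion of the damped-field theory.
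\end{abstract}
\maketitle

\section{Introduction}

An elongated Bose-Einstein condensate illuminated from the side emits intense light pulses along its axis, as first observed at MIT \cite{MIT}. Bonifacio, McNeil, Piovella and Robb \cite{BMPR} described this effect with the classical equations of the collective atomic recoil laser (CARL). They replaced propagation by a damping term, expanded to third order and inserted an initial bunching of order $N^{-1/2}$. This gave a ${\rm sech}^2$ pulse with a peak proportional to $N^2$. They also argued that the Doppler width must be small compared with the gain.

Later work removed some of these approximations. Quantised motion was included in models without propagation \cite{MM,PGB}. Propagation was studied through self-similar solutions \cite{SASE} and through the Maxwell-Schr\"odinger equations. For the latter, Zobay and Nikolopoulos \cite{ZN} derived the subexponential growth of the linear stage and solved the nonlinear stage numerically. The closest work to ours is that of Buchmann {\it et al.} \cite{Buch}. They solved the linearised quantum problem with propagation and fitted Gumbel and inverse Gaussian laws to computed passage times. Doppler dephasing was examined in Ref.~\cite{UM}.

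For two-level atoms, the use of classical equations with a random seed goes back to Refs.~\cite{Haake,PSV}. A rigorous large-$N$ solution is known for the Dicke model, which has no propagation \cite{MTC}. The large-$N$ limit of a unidirectional chain has recently been solved at fixed optical depth, where the guided field does not saturate the atoms \cite{ER}. We know of no controlled derivation of the saturated field for recoiling atoms with propagation, either classical or quantum.

Here we give such a derivation. It determines the waveform, the law of the delay and a sharp critical temperature, at every value of the recoil parameter. Three existing ideas are used. The first is the saddle-point selection of fronts that invade an unstable state \cite{vS}. The second is the description of the light between successive atoms as a mixture of coherent states, employed as an approximation in Ref.~\cite{Liedl}. We prove an error bound for a version of it that includes spontaneous noise. The third is the counting of photons outside a coherent state \cite{LP}.

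\section{Model}

We keep the geometry of Ref.~\cite{BMPR}. An undepleted, far-detuned pump of wavenumber $k$ travels along $\hat y$, and light is scattered along $\pm\hat z$ into one transverse mode in each direction. Collisions, the exchange of photons between the two scattered fields, the transit time of light, and atomic displacements on the scale of the cloud are neglected. The two fields couple to the orthogonal coordinates $k(z\mp y)$, in which the kinetic energy and a Maxwellian distribution separate. They are therefore independent, and we consider only the field travelling along $+\hat z$.

Let $\Gamma$ be the rate at which one atom scatters into this mode, $\omega_r=\hbar k^2/m$ the recoil frequency and $T$ the temperature. Define
\begin{equation}
\ell=\ln N,\qquad \epsilon=\frac{\ell}{N},\qquad
\Omega^2=\frac{2\omega_rN\Gamma}{\ell},\qquad
\eta=\frac{2\omega_r}{\Omega},\qquad
v^2=\frac{\ell\,k_BT}{\hbar N\Gamma}.
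\label{scal}
\end{equation}
Time is measured in units of $\Omega^{-1}$, and we put $\theta=k(z-y)$, $p=\dot\theta$ and $\sigma=e^{-i\theta}$. The atoms are numbered in the order in which the light meets them, and atom $j$ is assigned the depth $x_j=\epsilon j\le\ell$. The axial density profile then drops out.

The \emph{classical model} is
\begin{equation}
\ddot\theta_j=-\left(A_{j-1}e^{i\theta_j}+{\rm c.c.}\right),\qquad
A_j=A_{j-1}+\epsilon e^{-i\theta_j},\qquad A_0=0 .
\label{cl}
\end{equation}
These are the propagation equations (10)--(12) of Ref.~\cite{BMPR}, rescaled and written for point atoms without self-force. The initial values $\theta_j^0,p_j^0$ are independent. The phases are uniform, and the momenta have the centred Gaussian density $f$ of variance $v^2$, with $v=0$ allowed. The physical photon flux is $\Gamma N^2|A_N|^2/\ell^2$. We label this model by $\eta=0$.

In the \emph{quantum model} $[\theta,p]=i\eta$ with $\eta>0$. Each atom moves on the full ladder $p=p^0+\eta n$, $n\in\mathbb Z$, on which $\sigma$ is the unitary lowering operator. The atoms start independently at $n=0$, with $p^0$ distributed according to $f$. This describes an ideal condensate for $v=0$ and a Boltzmann gas for $v>0$. We purify this initial state and denote it by $\psi$.

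The field is $A=\sqrt{\epsilon\eta}\,a$, where $[a(t),a^\dagger(t')]=\delta(t-t')$. With $\gamma=\epsilon/\eta=\Gamma/\Omega$, one atom and the field evolve according to the normally ordered equation \cite{HP,GC}
\begin{equation}
\dot U_t=\Big(-\frac{ip^2}{2\eta}-\frac\gamma2\Big)U_t
+\frac1\eta\left[A^\dagger(t)\sigma U_t-\sigma^\dagger U_tA(t)\right].
\label{qsde}
\end{equation}
Its solution is unitary, and the outgoing field is
\begin{equation}
A_{\rm out}(t)=A(t)+\epsilon\,U_t^\dagger\sigma U_t .
\label{io}
\end{equation}
Tracing out the atom defines a quantum channel $\Phi$ on the states of the field in a time window $[0,t_f]$. The output of each atom is the input of the next \cite{casc}, so the cloud emits the state $\rho_N=\Phi^N(|0\rangle\langle0|)$.

We shall say that the output \emph{approaches} a random waveform $w_N$ on $[0,t_f]$ in the following sense. For $\eta=0$, $\int_0^{t_f}|A_N-w_N|^2dt\to0$ in probability. For $\eta>0$, there are random field states $\tilde\rho_N$, defined jointly with $w_N$, such that
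\begin{equation}
\|\rho_N-\E\tilde\rho_N\|_{\rm tr}\to0,\qquad
\int_0^{t_f}\Tr\left[\tilde\rho_N(A-w_N)^\dagger(A-w_N)\right]dt\to0
\quad\text{in probability}.
\label{approach}
\end{equation}

This determines the photon counts in a single shot, provided $\int|w_N|^2$ is bounded in probability. Indeed, let $n_I$ be the photon number in an interval $I$ and $z(\vartheta)=\Tr\tilde\rho_Ne^{i\vartheta\epsilon\eta n_I}$. Then
\[
z'=ie^{i\vartheta\epsilon\eta}\int_I\Tr\big[\tilde\rho_NA^\dagger e^{i\vartheta\epsilon\eta n_I}A\big]dt
=iz\int_I|w_N|^2dt+o(1)
\]
by the Cauchy-Schwarz inequality. Hence $\epsilon\eta\,n_I-\int_I|w_N|^2dt\to0$ in probability.

\section{Analysis}

Let $B[\alpha](t)=\langle\sigma(t)\rangle$ be the mean bunching of one atom in a prescribed field $\alpha(t)$, that is, under the classical or quantum Hamiltonian
\[
H_\alpha=p^2/2+i(\alpha^*\sigma-\alpha\sigma^\dagger).
\]
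The linear part of $B$, derived below, is convolution with
\[
K(t)=iS(t)e^{-v^2t^2/2}\quad(t\ge0),\qquad S(t)=(2/\eta)\sin(\eta t/2),
\]
where $S(t)=t$ for $\eta=0$. We also write $K$ for the convolution operator. Its Laplace transform $g$ and the largest gain on a vertical line are
\begin{equation}
g(s)=\E\,\frac{i}{(s+ip^0)^2+\eta^2/4},\qquad
\lambda(\mu)=\max_\omega\Re g(\mu+i\omega)\quad(\mu>0).
\label{gain}
\end{equation}
The limit $\lambda_0=\lambda(0^+)$ is infinite for $v=0$. For $v>0$,
\begin{equation}
\lambda_0=\frac\pi\eta\max_\omega\left[f(\omega-\eta/2)-f(\omega+\eta/2)\right]\quad(\eta>0),
\qquad \lambda_0=\frac1{v^2}\sqrt{\frac{\pi}{2e}}\quad(\eta=0).
\label{l0}
\end{equation}
Increasing $v$ convolves $\Re g(i\omega)$ with a Gaussian, so $\lambda_0$ decreases strictly and continuously from $\infty$ to $0$. Thus $\lambda_0=1/2$ defines a unique $v_c(\eta)$, and with it the temperature
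\begin{equation}
k_BT_c=v_c(\eta)^2\,\frac{\hbar N\Gamma}{\ln N}.
\label{Tc}
\end{equation}

For $v<v_c$ define
\begin{equation}
\tau=\max_{\mu>0}\frac{1/2-\lambda(\mu)}{\mu}.
\label{tau}
\end{equation}
We show below that the maximising $\mu$ is unique, as is the point $s_0=\mu+i\omega_s$ at which $\lambda=\lambda(\mu)$ is attained. Set
\begin{equation}
g_0=g(s_0),\qquad \nu=\frac\lambda\mu,\qquad \chi=\Im g_0-\nu\omega_s,\qquad
V=\frac{\E\,|s_0+ip^0-i\eta/2|^{-2}}{4\pi\lambda|g''(s_0)|}.
\label{const}
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Fix $\eta\ge0$ and $v\ge0$, and let $N\to\infty$.

(i) Suppose $v<v_c$. The lossless CARL equation
\begin{equation}
\nu\dot P+i\chi P=B[P],\qquad P(t)=e^{s_0t}+O(e^{2\mu t})\quad(t\to-\infty),
\label{front}
\end{equation}
has a unique solution, which is bounded. For every fixed $M$, the output approaches
\begin{equation}
w_N(t)=e^{i\phi_N}P(t-\tau\ln N-\delta_N)
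\label{main}
\end{equation}
on $[0,\tau\ln N+M]$. The pair $(\phi_N,\delta_N)$ converges in law to independent variables $(\phi,\delta)$, with $\phi$ uniform and
\begin{equation}
\Pr(\delta\le t)=\exp\left(-e^{-2\mu t}/V\right).
\label{gumbel}
\end{equation}

(ii) Suppose $v>v_c$. The output approaches zero on $[0,N^b]$ for every $0<b<(1-2\lambda_0)/7$.}
\medskip

The rest of this section proves the theorem. Constants $C$ may depend on the fixed parameters, but not on $N$, $j$ or $t$.

\subsection{Response of one atom}

Put $R[\alpha]=B[\alpha]-K\alpha$ and $Q[\alpha](t)=\int_{-\infty}^t(1+t-t')|\alpha(t')|dt'$. We claim that, at each time,
\begin{equation}
|R[\alpha]-R[\beta]|\le Cq^2e^{2q}\,Q[\alpha-\beta],\qquad q=Q[\alpha]+Q[\beta].
\label{cubic}
\end{equation}
It suffices to treat fields that vanish in the distant past. The inequality then extends $B$ to all fields with finite $Q$. Because the initial state is stationary and uniform in $\theta$, $B$ commutes with time translations and constant phase factors.

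In both models the moments $F_n(\xi,t)=\langle e^{-in\theta-i\xi p}\rangle$ obey
$\partial_tF_n=n\partial_\xi F_n+iS(\xi)(\alpha F_{n-1}+\alpha^*F_{n+1})$. Therefore
\[
F_n(\xi,t)=\delta_{n0}e^{-v^2\xi^2/2}
+i\int_{-\infty}^tS(\xi')\,[\alpha F_{n-1}+\alpha^*F_{n+1}](\xi',t')\,dt',
\qquad \xi'=\xi+n(t-t').
\]
Iterate this relation, starting from $B=F_1(0,t)$. Only odd orders contribute, and the first is $K\alpha$. At the $l$th vertex, at time $t_l$, we have $|S(\xi')|\le|\xi'|\le l(t-t_l)$. At order $n$ the resulting factor $n!$ cancels against time ordering. Since $|F|\le1$, both the $n$th term and the remainder after $n$ iterations are bounded by $(2Q[\alpha])^n$. The $n$th terms for $\alpha$ and $\beta$ differ by at most $n2^nq^{n-1}Q[\alpha-\beta]$. Summing over $n\ge3$ gives (\ref{cubic}) for $q\le1/4$.

For $q>1/4$ a Lipschitz bound suffices. If $\eta=0$, Gronwall's inequality for the equation of motion gives $|B[\alpha]-B[\beta]|\le2e^{2q}Q[\alpha-\beta]$. If $\eta>0$, Duhamel's formula for the Heisenberg operators $\sigma_\alpha(t)$ under $H_\alpha$ gives
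\begin{equation}
\|\sigma_\alpha(t)-\sigma_\beta(t)\|\le\frac4\eta\int_{-\infty}^t|\alpha-\beta|\,dt' .
\label{duh}
\end{equation}
This proves (\ref{cubic}).

\subsection{The saddle point}

Let $\mu>0$ be arbitrary for the moment. Let $f_\mu$ be the convolution of $f$ with the Lorentzian $L(u)=\mu/[\pi(\mu^2+u^2)]$. Then
\[
\Re g(\mu+i\omega)=(\pi/\eta)[f_\mu(\omega-\eta/2)-f_\mu(\omega+\eta/2)],
\]
or $-\pi f_\mu'(\omega)$ for $\eta=0$.

The function $f_\mu''$ has exactly one positive zero $\bar\omega$, and this zero is simple. This is clear for $v=0$. For $v>0$, $f_\mu''(\omega)$ is a positive function times
\[
\int_0^\infty L''(u)\,e^{-u^2/2v^2}\,\frac{\cosh(\omega u/v^2)}{\cosh(\omega u_0/v^2)}\,du,
\qquad u_0=\mu/\sqrt3 .
\]
For $\omega>0$, both $L''(u)$ and the $\omega$ derivative of the ratio have the sign of $u-u_0$. The integral thus has a strictly positive derivative. It must vanish somewhere because $f_\mu'(0)=f_\mu'(\infty)=0$.

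Hence $-f_\mu'$ is positive on $(0,\infty)$, increasing before $\bar\omega$ and decreasing after it. In particular $\Re g$, which is odd in $\omega$ and vanishes at infinity, is positive for $\omega>0$. For $\eta>0$, a positive critical point satisfies $f_\mu'(\omega-\eta/2)=f_\mu'(\omega+\eta/2)$. This forces $0<\omega-\eta/2<\bar\omega<\omega+\eta/2$, so the second derivative of $\Re g$ is strictly negative there. For every $\eta\ge0$ the maximum in (\ref{gain}) is therefore positive, unique and nondegenerate.

At this maximum $\Im g'=0$ and $\Re g''>0$. Implicit differentiation gives
\[
\lambda'(\mu)=g',\qquad \lambda''(\mu)=|g''|^2/\Re g''>0 .
\]
Since $|g|\le\mu^{-2}$ and $|g'|\le2\mu^{-3}$, the functions $\lambda$ and $\lambda-\mu\lambda'$ both decrease strictly to zero. By convexity $\lambda\le\lambda-\mu\lambda'\le\lambda_0$, so both start from $\lambda_0$. The derivative of the quotient in (\ref{tau}) is $(\lambda-\mu\lambda'-1/2)/\mu^2$. For $\lambda_0>1/2$ it has a unique zero, which is the maximiser, and there
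\begin{equation}
g'(s_0)=-\tau<0,\qquad \lambda+\mu\tau=1/2 .
\label{saddle}
\end{equation}
We fix this $\mu$ and, in the proof of part (i), put $t_N=\tau\ell$ and $t_f=t_N+M$.

On the line $s=\mu+i\omega$ the function $g$ is bounded, and $\int|g|d\omega\le\pi/\mu$ by the Cauchy-Schwarz inequality. For $x=\epsilon n\le\ell$ we have $(1+\epsilon g)^n=e^{xg}[1+O(\epsilon\ell)]$, and
\begin{equation}
\int|(1+\epsilon g)^n-1|\,d\omega\le Ce^{\lambda x}/\sqrt{1+x}.
\label{green}
\end{equation}
Indeed, near $\omega_s$ the integrand is at most $1+Ce^{\lambda x-x(\omega-\omega_s)^2/C}$. Elsewhere it is at most $Cx|g|e^{\lambda_1x}$ for some $0<\lambda_1<\lambda$.

Let $h_n(t;\omega')$ be the result of applying $(1+\epsilon K)^n$ to $e^{i\omega't}1_{t\ge0}$. For $t\ge0$,
\[
h_n=e^{i\omega't}+\frac1{2\pi}\int e^{st}\,\frac{(1+\epsilon g)^n-1}{s-i\omega'}\,d\omega .
\]
Equation (\ref{green}) and Laplace's method at $s_0$ give
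\begin{equation}
|h_n|\le\frac{Ce^{\lambda x+\mu t}}{\sqrt{1+x}},\qquad
h_n=\frac{e^{g_0x+s_0t}}{\sqrt{2\pi g''(s_0)\ell}}\left[\frac1{s_0-i\omega'}+o(1)\right].
\label{hn}
\end{equation}
The second formula holds when $x-\ell$ and $t-t_N$ stay bounded. Both are uniform in $\omega'$, because $1/(s-i\omega')$ and its derivative are uniformly bounded on the line.

We use two norms for functions on $(-\infty,t_f]$:
\[
\|\alpha\|_X^2=\int_{-\infty}^{t_f}e^{-\frac43\mu(t-t_N)}|\alpha|^2dt,\qquad
\|\alpha\|_Y=\sup_{t\le t_f}e^{-2\mu(t-t_N)}|\alpha(t)| .
\]
The operator $K$ is bounded in both norms. Also $\|\alpha\|_X\le C\|\alpha\|_Y$ and $Q[\alpha](t)\le C\|\alpha\|_Xe^{\frac23\mu(t-t_N)}$. By (\ref{green}), $(1+\epsilon K)^n-1$ is convolution with a function bounded by $Ce^{\lambda x+\mu t}$, and the same argument applies to $e^{xK}-1$ for all $x\ge0$. Together with (\ref{cubic}) this yields
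\begin{gather}
\|(1+\epsilon K)^n\|_{Y\to Y}\le Ce^{\lambda\epsilon n},\qquad \|e^{xK}\|_{Y\to Y}\le Ce^{\lambda x},\label{prop}\\
\|R[\alpha]-R[\beta]\|_Y\le C\varrho^2e^{C\varrho}\|\alpha-\beta\|_X,\qquad \varrho=\|\alpha\|_X+\|\beta\|_X .\label{XY}
\end{gather}

\subsection{The limiting waveform}

By (\ref{const}), $\nu s_0+i\chi=g_0$, so $e^{s_0t}$ solves the linear part of (\ref{front}). Writing $P=e^{s_0t}+w$, that equation becomes
\[
w(t)=\int_0^\infty e^{-i\chi x}\left(e^{xK}R[P]\right)(t-\nu x)\,dx .
\]
Use the norm $\sup_{t\le t_0}e^{-2\mu t}|w|$. The translation contributes a factor $e^{-2\lambda x}$, so the integral converges by (\ref{prop}). By (\ref{cubic}), on any fixed ball the right side has norm $O(e^{\mu t_0})$ and Lipschitz constant $O(e^{2\mu t_0})$. For sufficiently negative $t_0$ there is thus a unique solution. It continues uniquely to all times, because $B$ is causal and locally Lipschitz and $|B|\le1$.

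The equations of motion under $H_P$ give $d\langle p\rangle/dt=-\nu\,d|P|^2/dt$ and $d\langle H_P\rangle/dt=-\chi\,d|P|^2/dt$. Hence
\begin{equation}
\langle p\rangle=-\nu|P|^2,\qquad
\nu^2|P|^4\le\langle p^2\rangle\le v^2+4|P|+2|\chi||P|^2 ,
\label{cons}
\end{equation}
and $P$ is bounded.

\subsection{Start-up from noise}

Consider the random recursion
\begin{equation}
\alpha_j=\alpha_{j-1}+\epsilon B[\alpha_{j-1}]+\epsilon(u_j+u_j'),\qquad \alpha_0=0,
\label{chain}
\end{equation}
where $u_j(t)=e^{-i\theta_j^0+i\omega_jt}$ and $\omega_j=\eta/2-p_j^0$. All these functions are extended by zero to $t<0$.

For $\eta=0$ we take $u_j'=e^{-i\theta_j(t)}-u_j-B[\alpha_{j-1}]$, so that $\alpha_j=A_j$ exactly. Given the first $j-1$ atoms, $u_j'$ has mean zero. Comparison with free flight gives $|u_j'|\le4Q[\alpha_{j-1}]$. For $\eta>0$ we take $u_j'=0$. The recursion is then an auxiliary process, which is related to $\rho_N$ in Sec.~\ref{sq}. In both cases $|u_j+u_j'|\le2$.

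Let $d_j=e^{\lambda(x_j-\ell)}$ and $y_j(t)=\lambda(x_j-\ell)+\mu(t-t_N)$. By (\ref{saddle}), $e^{y_j}=N^{-1/2}e^{\lambda x_j+\mu t}$. We temporarily modify (\ref{chain}) by omitting $u_j'$ whenever $\|\alpha_{j-1}\|_X>Zd_{j-1}^{2/3}$, where the constant $Z$ is chosen below. Then $|u_j'|\le Ce^{2y_j/3}$.

Define the linearly amplified noise and its leading mode by
\begin{gather*}
\alpha_j^L=\epsilon\sum_{l\le j}(1+\epsilon K)^{j-l}(u_l+u_l'),\qquad
\Lambda(x,t)=\zeta_Ne^{g_0(x-\ell)+s_0(t-t_N)},\\
\zeta_N=\frac{\epsilon\,e^{g_0\ell+s_0t_N}}{\sqrt{2\pi g''(s_0)\ell}}
\sum_{l=1}^N\frac{e^{-g_0x_l-i\theta_l^0}}{s_0-i\omega_l}.
\end{gather*}
The prefactor of the sum has squared modulus $\epsilon/(2\pi|g''(s_0)|)$. Thus $\zeta_N$ is a sum of independent, rotation-invariant terms of size $O(\sqrt\epsilon)$, and $\E|\zeta_N|^2\to V$. By Lindeberg's theorem it tends in law to a circular complex Gaussian variable. We define the phase and delay by
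\[
\zeta_N=e^{i\phi_N-s_0\delta_N}.
\]
Since $|\zeta_N|^2=e^{-2\mu\delta_N}$ becomes exponentially distributed, this gives the limiting law (\ref{gumbel}) and the independent uniform phase.

Writing $\Lambda_j=\Lambda(x_j,\cdot)$, we next prove that
\begin{equation}
\Delta_N=\max_j d_j^{-2/3}\|\alpha_j^L-\Lambda_j\|_X\to0\quad\text{in probability}.
\label{lin}
\end{equation}
The terms $u_l'$ are martingale differences and satisfy
$|(1+\epsilon K)^{j-l}u_l'|\le CN^{-1/3}e^{\lambda x_j+\mu t-\lambda x_l/3}$.
Their contribution to $\alpha_j^L(t)$ thus has mean square at most $C\ell N^{-2/3}e^{2y_j}$.

The rest of $\alpha_j^L-\Lambda_j$ is a sum of independent centred terms. By (\ref{hn}), its mean square has the form $e^{2y_j}\epsilon\sum_le^{-2\lambda x_l}r_{jl}(t)$, where
\[
r_{jl}\le C\Big(1+\frac{\ell\,1_{l\le j}}{1+x_j-x_l}\Big)\le C(1+\ell-x_j)(1+x_l).
\]
Moreover $r_{jl}\to0$ when $x_l$, $\ell-x_j$ and $t-t_N$ stay bounded. Consequently
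\[
\E|\alpha_j^L-\Lambda_j|^2\le C(1+\ell-x_j)e^{2y_j},
\]
and the left side tends to zero for bounded $\ell-x_j$ and $t-t_N$. Multiply by $e^{-4y_j/3}$, integrate over $t$, and sum over the grid consisting of $j=0$ and $j=N-n\lfloor1/\epsilon\rfloor$, $n\ge0$. Dominated convergence proves (\ref{lin}) on this grid.

Between grid points we use $K\Lambda=g_0\Lambda$. The difference $z_j=\alpha_j^L-\Lambda_j$ satisfies $z_j=(1+\epsilon K)z_{j-1}+\epsilon(u_j+u_j')$, up to a term of $X$ norm $O(\epsilon^2|\zeta_N|d_j)$. Doob's inequality gives
\[
d_0^{-4/3}\,\E\max_j\Big\|\epsilon\sum_{l\le j}(u_l+u_l')\Big\|_X^2
\le CN\epsilon^2e^{\frac43(\lambda+\mu\tau)\ell}=C\ell^2N^{-1/3}.
\]
Gronwall's inequality on each grid interval, whose length in $x$ is at most one, completes the proof of (\ref{lin}).

\subsection{Saturation}

The travelling front
\begin{equation}
W(x,t)=e^{i\phi_N+i\chi(x-\ell)}P\big(t-t_N-\delta_N+\nu(x-\ell)\big)
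\label{W}
\end{equation}
solves $\partial_xW=B[W]$ exactly, and $W(\ell,\cdot)=w_N$. Fix $r$ and work on the event $|\zeta_N|\le r$. With $W_j=W(x_j,\cdot)$, Eq.~(\ref{front}) gives
\[
\|W_j\|_X\le C_rd_j,\qquad \|W_j-\Lambda_j\|_Y\le C_rd_j^2,
\]
and likewise at intermediate depths. We choose $Z=C_r+1$.

We have $\partial_x(W-\Lambda)=K(W-\Lambda)+R[W]$. By (\ref{XY}), near $x_j$ the right side is bounded and Lipschitz in $x$ in the $Y$ norm, with constants $Cd_j^2$. The error $e_j=(\alpha_j-\alpha_j^L)-(W_j-\Lambda_j)$ therefore obeys
\[
e_j=(1+\epsilon K)e_{j-1}+\epsilon\big(R[\alpha_{j-1}]-R[W_{j-1}]\big)+O_Y(\epsilon^2d_j^2),
\qquad \|e_0\|_Y\le Cd_0^2 .
\]
Suppose that $\|\alpha_l-W_l\|_X\le d_l^{2/3}$ for all $l<j$. Then (\ref{prop}) and (\ref{XY}) imply
\[
\frac{\|e_j\|_Y}{d_j}\le C(d_0+\epsilon+\Delta_N)+C\epsilon\sum_{l<j}d_l^{4/3}\,\frac{\|e_l\|_Y}{d_l}.
\]
The sum $\epsilon\sum_ld_l^{4/3}$ is bounded independently of $N$. Gronwall's inequality gives $\|e_j\|_Y\le C(d_0+\epsilon+\Delta_N)d_j$, and hence
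\begin{equation}
\|\alpha_j-W_j\|_X\le C(d_0+\epsilon+\Delta_N)\,d_j^{2/3}.
\label{sat}
\end{equation}
Outside an event of vanishing probability the prefactor is less than one, so (\ref{sat}) holds for all $j$ by induction. In particular
\begin{equation}
\|\alpha_j\|_X\le Zd_j^{2/3}\quad\text{for all }j,
\label{good}
\end{equation}
and the modification of (\ref{chain}) is never used. Letting $N\to\infty$ and then $r\to\infty$, we obtain
\begin{equation}
\int_0^{t_f}|\alpha_N-w_N|^2dt\to0\quad\text{in probability}.
\label{conv}
\end{equation}
This proves part (i) for $\eta=0$.

\subsection{Above the critical temperature}\label{shot}

Now let $\lambda_0<1/2$ and $t_f=N^b$, and use the norm of $L^2[0,t_f]$. Since $v>0$, the kernel $K$ is integrable. Plancherel's theorem gives $\|K\|\le C$ and $\Re\langle\alpha,K\alpha\rangle\le\lambda_0\|\alpha\|^2$.

Stop the unmodified recursion (\ref{chain}) when $\|\alpha_j\|$ first exceeds $t_f^{-3}$. Before then, (\ref{cubic}) and $Q[\alpha]\le Ct_f^{3/2}\|\alpha\|$ give $\|R[\alpha]\|\le Ct_f^5\|\alpha\|^3\le C\|\alpha\|/t_f$. Thus
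\[
\E\big(\|\alpha_j\|^2\,\big|\,\alpha_{j-1}\big)\le
\big(1+2\epsilon\lambda_0+C\epsilon/t_f+C\epsilon^2\big)\|\alpha_{j-1}\|^2+4\epsilon^2t_f .
\]
The final mean square norm of the stopped process is at most $C\epsilon t_fN^{2\lambda_0}$. By Markov's inequality,
\begin{equation}
\Pr\big(\max_j\|\alpha_j\|>t_f^{-3}\big)\le C\ell\,N^{7b+2\lambda_0-1}\to0 .
\label{hot}
\end{equation}
This proves part (ii) for $\eta=0$.

\subsection{The quantum field}\label{sq}

Let $\eta>0$. We need two estimates, one for weak fields and one for the last part of the cloud, where the field saturates.

\emph{Weak fields.} Let $|\alpha\rangle$ be the coherent state with eigenvalue $\alpha(t)$ of $A(t)$, and let $u$ be distributed as $u_j$. For $\gamma t_f\le1$ we claim that
\begin{equation}
\Big\|\Phi(|\alpha\rangle\langle\alpha|)-\E|\alpha^+\rangle\langle\alpha^+|\Big\|_{\rm tr}
\le C\gamma t_f\Big(\int_0^{t_f}|\alpha|dt+\sqrt{\gamma t_f}\Big),\qquad
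\alpha^+=\alpha+\epsilon(B[\alpha]+u).
\label{weak}
\end{equation}
Displace both states by $-\alpha$. In (\ref{qsde}) this replaces $p^2/2$ by $H_\alpha$ and the input by the vacuum \cite{Mollow}. In the interaction picture the final state of atom and field is then exactly
\[
e^{-\gamma t_f/2}\sum_{n\ge0}\gamma^{n/2}\int_{t_1<\dots<t_n}
\sigma_\alpha(t_n)\cdots\sigma_\alpha(t_1)\psi\otimes a^\dagger(t_1)\cdots a^\dagger(t_n)|0\rangle\,d^nt .
\]
The displaced $|\alpha^+\rangle$ has the same expansion, with $\sigma_\alpha$ replaced by $B+u$ and the prefactor by $\exp(-\frac\gamma2\int|B+u|^2)$.

Split the two field density matrices into blocks $(n,n')$ of fixed photon numbers. The blocks with $n+n'\ge3$ have total trace norm $O((\gamma t_f)^{3/2})$. Omitting the prefactors from the blocks with $n+n'\ge1$ costs the same order. Put $d=(4/\eta)\int|\alpha|$, so that $\|\sigma_\alpha-\sigma_0\|\le d$ and $|B|\le\min(1,d)$ by (\ref{duh}). The remaining blocks, and their adjoints, compare as follows.
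\begin{itemize}
\item The $(1,0)$ blocks agree, since $\langle\sigma_\alpha\rangle=B=\E(B+u)$.
\item Both $(2,0)$ blocks are $O(\gamma t_fd)$, since $\langle\sigma_0(t_2)\sigma_0(t_1)\rangle=0=\E\,u(t_2)u(t_1)$.
\item The $(1,1)$ blocks agree at $\alpha=0$, since $\langle\sigma_0^\dagger(t')\sigma_0(t)\rangle=\E\,e^{i(\eta/2-p^0)(t-t')}=\E\,u(t)u^*(t')$. Each is a partial trace or an average of an operator $|\Xi\rangle\langle\Xi|$. The vector $\Xi$ has norm at most $2\sqrt{\gamma t_f}$ and differs from its value at $\alpha=0$ by at most $d\sqrt{\gamma t_f}$. The blocks thus differ by $O(\gamma t_fd)$ in trace norm.
\item The $(0,0)$ blocks differ by $O(\gamma t_fd+\gamma^2t_f^2)$.
\end{itemize}
This proves (\ref{weak}).

Now iterate (\ref{weak}), using the fact that $\Phi$ contracts the trace norm. Suppose that, with probability at least $1-\pi_0$, the recursion satisfies deterministic bounds $\int|\alpha_j|\le c_j$ for all $j<J$. Discarding each history at its first violation costs at most $\pi_0$ on each side of the comparison. Hence
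\begin{equation}
\Big\|\Phi^J(|0\rangle\langle0|)-\E|\alpha_J\rangle\langle\alpha_J|\Big\|_{\rm tr}
\le2\pi_0+C\gamma t_f\sum_{j<J}\big(c_j+\sqrt{\gamma t_f}\big).
\label{tele}
\end{equation}

For part (ii), take $J=N$ and $c_j=t_f^{-5/2}$. By (\ref{hot}) the right side is $o(1)+O(\ell t_f^{-3/2}+(\ell t_f)^{3/2}N^{-1/2})$, which tends to zero. Part (ii) follows with $\tilde\rho_N=|\alpha_N\rangle\langle\alpha_N|$.

For part (i), let $J$ be the last index with $x_J\le\ell-\sqrt\ell$. By (\ref{good}) we may take $c_j=CZd_j^{2/3}$ and $\pi_0=\Pr(|\zeta_N|>r)+o(1)$. The last term in (\ref{tele}) is $O(\ell e^{-2\lambda\sqrt\ell/3}+\ell^3N^{-1/2})$. Letting $N\to\infty$ and then $r\to\infty$ proves the first condition in (\ref{approach}) for
\[
\tilde\rho_N=\Phi^{N-J}(|\alpha_J\rangle\langle\alpha_J|).
\]

\emph{Strong fields.} Define the weighted number of photons outside $|\alpha\rangle$,
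\[
{\cal N}_\alpha=\int_0^{t_f}e^{-2\mu t}D^\dagger D\,dt,\qquad D(t)=A(t)-\alpha(t).
\]
For any bounded $\alpha$ and any field state $\rho$ with finite mean photon number, we claim that
\begin{equation}
\E\,\Tr[\Phi(\rho){\cal N}_{\alpha^+}]\le(1+C\epsilon)\Tr[\rho\,{\cal N}_\alpha]+C\epsilon^2,
\label{strong}
\end{equation}
with $C$ independent of $\alpha$, $\rho$ and $t_f$.

Purify $\rho$, and let $\Psi$ be the product of the purification with a unit atomic vector. The function $\kappa(t)=\|D(t)\Psi\|$ does not depend on that vector. Let $\tilde U_t$ be $U_t$ in the interaction picture of $H_\alpha$. Let $m(t)$ be the supremum of $\|(\tilde U_{t'}-1)\Psi\|$ over $t'\le t$ and all unit atomic vectors. Equation (\ref{qsde}) gives
\[
\frac d{dt}\langle\Psi,\tilde U\Psi\rangle=
\frac1\eta\Big[\langle D\Psi,\sigma_\alpha\tilde U\Psi\rangle-\langle\sigma_\alpha\Psi,\tilde UD\Psi\rangle\Big]
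-\frac\gamma2\langle\Psi,\tilde U\Psi\rangle .
\]
In integrated form this holds on the span of coherent vectors, and it extends by continuity to finite mean photon number.

The bracket is purely imaginary when $\tilde U$ is replaced by $1$. The vector $\sigma_\alpha\Psi$ is again a product of the allowed kind, and $\tilde U-1$ and $\tilde U^\dagger-1$ give equal norms on every vector. The real part of the bracket is therefore at most $2\kappa m$ in modulus. It follows that $m^2\le(4/\eta)\,m\int_0^t\kappa+\gamma t$, so
\[
m(t)\le\frac4\eta\int_0^t\kappa\,dt'+\sqrt{\gamma t},\qquad
\|(U_t^\dagger\sigma U_t-\sigma_\alpha(t))\Psi\|\le2m(t).
\]

Now take the atomic vector to be $\psi$. By (\ref{io}),
\[
A_{\rm out}-\alpha^+=D+\epsilon(U^\dagger\sigma U-\sigma_\alpha)+\epsilon(\sigma_\alpha-B-u).
\]
The cross term between $D$ and the last term averages to zero, because the atom and $u$ are independent of the incoming field. Hence
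\[
\E\|(A_{\rm out}-\alpha^+)\Psi\|^2\le\kappa^2+4\epsilon\kappa m+9\epsilon^2 .
\]
Integrate with weight $e^{-2\mu t}$. In this weighted $L^2$ space the map $\kappa\mapsto\int_0^t\kappa$ has norm at most $1/\mu$. Also $2\kappa\sqrt{\gamma t}\le\kappa^2+\epsilon t/\eta$. This proves (\ref{strong}).

The state $|\alpha_J\rangle$ has $\langle{\cal N}_{\alpha_J}\rangle=0$, and $\epsilon(N-J)\le\sqrt\ell+\epsilon$. Iterating (\ref{strong}) and removing the weight gives
\[
\E\int_0^{t_f}\Tr\big[\tilde\rho_N(A-\alpha_N)^\dagger(A-\alpha_N)\big]dt
\le C\epsilon\,e^{C\sqrt\ell+2\mu t_f}=N^{-2\lambda+o(1)},
\]
where (\ref{saddle}) was used. With (\ref{conv}) this is the second condition in (\ref{approach}), and the theorem is proved.

\section{Comparison with the damped-field theory and the MIT experiment}

In our notation the gain of Ref.~\cite{BMPR} is $G=(8\omega_rN\Gamma)^{1/2}=2\Omega\sqrt\ell$. The pulse in Eq.~(14) of that paper has delay $\ln(2N)/G$ and peak flux $2\Gamma N^2$. By the theorem, the limiting flux is instead
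\begin{equation}
\frac{\Gamma N^2}{(\ln N)^2}\,\big|P(t-\tau\ln N-\delta)\big|^2 ,
\end{equation}
and the limiting delay law has standard deviation $\pi/(2\sqrt6\,\mu\Omega)$ in physical units. The reason for the lower intensity is visible in (\ref{W}). The grating $B[W]$ decays as $e^{-\lambda(\ell-x)}$ into the cloud, so only about $N/(\lambda\ln N)$ atoms near the exit radiate coherently. This quantifies the edge localisation computed in Ref.~\cite{ZN}.

For cold classical atoms $g(s)=i/s^2$ and $\lambda(\mu)=3\sqrt3/(8\mu^2)$. All constants are then explicit:
\[
s_0=3^{3/4}e^{i\pi/6},\qquad \lambda=\tfrac16,\qquad \tau=2\nu=2\cdot3^{-9/4},\qquad \chi=0,\qquad V=\frac{3\sqrt3}{4\pi}.
\]
The waveform is $P(t)=3^{3/2}{\cal A}(3^{3/4}t)$, where $\dot{\cal A}=B[{\cal A}]$. This is the resonant \emph{steady-state} equation of the high-gain free electron laser. Its first maximum is known from published numerical solutions to be $|{\cal A}|^2\approx1.4$ \cite{FEL}. To leading order the delay and first peak are
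\begin{equation}
t_D=\frac{4}{3^{9/4}}\frac{(\ln N)^{3/2}}{G},\qquad
\text{peak flux}\approx27\times1.4\,\frac{\Gamma N^2}{(\ln N)^2}.
\label{tcl}
\end{equation}
The damping approximation thus misses factors of order $(\ln N)^{1/2}$ in the delay and $(\ln N)^{-2}$ in the peak.

For cold quantum atoms, Eq.~(\ref{gain}) gives $1/\mu-\mu/\eta^2\le\eta\lambda(\mu)\le1/\mu$, the lower bound coming from $\omega=\eta/2$. Therefore
\begin{equation}
\frac\eta{16}\le\tau\le\frac\eta{16}+\frac1{\eta^3},\qquad
t_D\simeq\frac{(\ln N)^2}{16N\Gamma}\quad(\eta\gg1).
\label{tq}
\end{equation}
This agrees at leading order with the delay for two-level superfluorescence \cite{PSV}. Equation (\ref{tau}) covers the whole crossover between (\ref{tcl}) and (\ref{tq}).

The Doppler criterion of Ref.~\cite{BMPR} is $\sigma_D/G\ll1$, with $\sigma_D=k(k_BT/m)^{1/2}$. In the classical model $v_c^2=\sqrt{2\pi/e}$, so the sharp condition is
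\begin{equation}
\frac{\sigma_D}{G}<\frac{(2\pi/e)^{1/4}}{\sqrt{8\ln N}},\qquad\text{that is,}\qquad
k_BT<\sqrt{\frac{2\pi}e}\,\frac{\hbar N\Gamma}{\ln N}.
\end{equation}
For $\eta\gg1$, Eq.~(\ref{l0}) gives $v_c\simeq\sqrt{2\pi}/\eta$ and $k_BT_c\simeq\pi\hbar(N\Gamma/\ln N)^2/\omega_r$. In every regime the threshold is the point at which the stationary intensity gain of the cloud, $e^{2\lambda_0\ell}$, equals $N$.

For the MIT experiment, Ref.~\cite{BMPR} assumes $N=5\times10^5$, $\omega_r=3\times10^5$ s$^{-1}$ and $G=82\sqrt{I_0}$ ms$^{-1}$, with the pump intensity $I_0$ between $1.4$ and $3.8$ in mW/cm$^2$. The classical delay (\ref{tcl}) is then $16/G$, close to the value $14/G$ reported there to agree with the measurements. However, the same parameters give $\eta\approx53/\sqrt{I_0}$. The motion is therefore quantised, as also follows from the criterion of Ref.~\cite{PGB}. Equation (\ref{tq}) gives $t_D\approx3.8/I_0$ ms, which is more than ten times longer.

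The agreement of the classical delay with experiment thus does not survive quantisation at these parameters. The estimate is sensitive to the assumed number of participating atoms. In addition $\lambda\ell$ is only about 3 here, so corrections to the limit may be substantial. We claim no fit to the data.

\section{Conclusions}

We have proved that spontaneous scattering in a one-dimensional cloud of recoiling atoms selects a single travelling front, provided the temperature is below (\ref{Tc}). The front carries the waveform of a lossless CARL, although light escapes freely from the cloud. At leading order, quantum and thermal fluctuations survive only as a uniform phase and a Gumbel delay. Above the critical temperature there is no burst over times polynomial in $N$. The proof uses no damping approximation, truncation of the momentum ladder or imposed seed.

The theorem does not cover the critical point itself or emission long after the front has arrived, which includes sequential scattering. Extensions to several transverse modes and to partly condensed gases remain open.

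\end{document}
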